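\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\abr}[1]{\langle #1\rangle}

\title{Exact multiplicity and global bifurcation of positive solutions for a double coupled Schr\"odinger system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the positive solutions of
\[
\left\{\begin{array}{l}
-\Delta u+u=u^3+\beta uv^2-\kappa v,\\
-\Delta v+v=v^3+\beta u^2v-\kappa u,
\end{array}\right.\qquad u,v\in H^1(\R^2),
\]
for all $\beta\ge0$ and $\kappa\neq0$. Up to translations, there are exactly three if $0\le\beta<1$ and $\kappa_1(\beta)<\kappa<0$, where $\kappa_1(\beta)$ is the first bifurcation value of the synchronized branch. There are none if $\kappa\le-1$, and there is exactly one in all other cases. The asymmetric solutions are nondegenerate ground states. They form two analytic curves without turning points or secondary bifurcations. We also show that this picture fails for $\beta$ close to $-1$. The proof uses an ordering theorem for the components, pointwise estimates for logarithmic derivatives, and a duality argument for the linearized system.
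\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
-\Delta u+u=\mu_1u^3+\beta uv^2-\kappa v,\\
-\Delta v+v=\mu_2v^3+\beta u^2v-\kappa u,\\
u,v\in H^1(\R^N),
\end{array}\right.
\end{equation}
where $\mu_1,\mu_2>0$ and $N\in\{2,3\}$. It governs standing waves in nonlinear optical couplers and in two-component Bose--Einstein condensates with Rabi coupling. When $\mu_1=\mu_2$, the central question is at which parameters the symmetry $u=v$ breaks, and how many asymmetric states appear.

For $\beta=0$, Akhmediev and Ankiewicz \cite{AA} computed a bifurcation diagram on the line, and Ambrosetti, Cerami and Ruiz \cite{ACR} described the ground states for $\kappa$ near $0$ and near $-1$. With both couplings present, Tian and Zhang \cite{TZ} found regions of existence and nonexistence, and proved that branches bifurcate from the synchronized solutions as $\kappa$ varies. They left the global behaviour of these branches open. Perera, Tintarev, Wang and Zhang \cite{PTWZ} proved uniqueness of the synchronized solution in certain parameter regimes. For $\kappa=0$, uniqueness is due to Wei and Yao \cite{WY} if $\beta>\max\{\mu_1,\mu_2\}$. The case $0<\beta<\min\{\mu_1,\mu_2\}$, conjectured by Sirakov \cite{Si}, was settled only recently by Chen, Liu, Wei and Yang \cite{CLWY}. As far as we know, the exact number of positive solutions across the symmetry-breaking transition has not been determined in any dimension $N\ge2$, even for $\beta=0$. For the symmetric planar system with $\beta\ge0$, we shall
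\begin{enumerate}[(i)]
\item count all positive solutions, with no assumption on their energy or symmetry;
\item describe completely the branches on which they lie.
\end{enumerate}

Let us fix some notation. We write $\h=H^1(\R^N)\times H^1(\R^N)$, and $\h_r$ for its radial subspace. A solution is \emph{positive} if $u,v>0$, and a \emph{ground state} if it has least energy among nonzero solutions. It is \emph{nondegenerate} if the kernel of the linearized system in $\h$ is spanned by its partial derivatives. Let $\omega$ be the positive radial $H^1$ solution of $-\Delta\omega+\omega=\omega^3$. It is unique, and on radial functions $L_+=-\Delta+1-3\omega^2$ is invertible with exactly one negative eigenvalue \cite{Kw}. For $\mu_1=\mu_2=1$ and $\kappa,\beta>-1$ there is the \emph{synchronized solution}
\[
u=v=\sqrt{\frac{1+\kappa}{1+\beta}}\;\omega(\sqrt{1+\kappa}\,x).
\]
Put $b=(3-\beta)/(1+\beta)$. If $-1<\beta<1$, then $b>1$, and the lowest eigenvalue $-\Lambda(b)$ of $-\Delta-b\omega^2$ is less than $-1$. The first bifurcation value of \cite{TZ} is
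\[
\kappa_1(\beta)=\frac{1-\Lambda(b)}{1+\Lambda(b)}\in(-1,0).
\]
Our main result says that this value determines the whole set of positive solutions.

\begin{theorem}\label{main}
Let $N=2$, $\mu_1=\mu_2=1$, $\beta\ge0$ and $-1<\kappa<0$. Up to translations, system \eqref{sys} has
\begin{enumerate}[(i)]
\item exactly one positive solution, the synchronized one, if $\beta\ge1$, or if $0\le\beta<1$ and $\kappa\le\kappa_1(\beta)$;
\item exactly three positive solutions if $0\le\beta<1$ and $\kappa>\kappa_1(\beta)$. They are the synchronized one and a radial pair $(u_\kappa,v_\kappa)$, $(v_\kappa,u_\kappa)$ with $u_\kappa>v_\kappa$ in $\R^2$.
\end{enumerate}
Moreover, for fixed $0\le\beta<1$,
\begin{enumerate}[(a)]
\item $(u_\kappa,v_\kappa)$ is a nondegenerate ground state of Morse index one;
\item $\kappa\mapsto(u_\kappa,v_\kappa)\in\h_r$ is analytic on $(\kappa_1(\beta),0)$. It tends to the synchronized solution as $\kappa\to\kappa_1(\beta)^+$, and to $(\omega,0)$ as $\kappa\to0^-$.
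\end{enumerate}
\end{theorem}

\begin{corollary}\label{pert}
Let $N=2$, $\beta\ge0$ and $-1<\kappa<0$, with $\kappa\ne\kappa_1(\beta)$ if $\beta<1$. For $(\mu_1,\mu_2)$ close to $(1,1)$, the number of positive solutions of \eqref{sys} is the same as in Theorem \ref{main}.
\end{corollary}

The value $\kappa_1(\beta)$ is defined for all $|\beta|<1$, but some restriction on $\beta$ is necessary in Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $N=2$ and $\mu_1=\mu_2=1$. If $\beta>-1$ is close enough to $-1$, then \eqref{sys} has positive solutions with $u\not\equiv v$ for all $\kappa<\kappa_1(\beta)$ close to $\kappa_1(\beta)$.
\end{theorem}

The remaining values $\kappa\neq0$ are much easier, and can be treated for every $\beta$.

\begin{theorem}\label{other}
Let $N\in\{2,3\}$ and $\beta\in\R$.
\begin{enumerate}[(i)]
\item If $\kappa\le-1$, then \eqref{sys} has no positive solution.
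\item Let $\kappa>0$ and $\mu_1=\mu_2=1$. If $\beta>-1$, every positive solution is a translate of the synchronized one. If $\beta\le-1$, there is no positive solution.
\end{enumerate}
\end{theorem}

\begin{remark}
The invariance $(\kappa,u,v)\mapsto(-\kappa,u,-v)$ gives the corresponding statements for solutions with $uv<0$. We do not obtain Theorem \ref{main} for $N=3$, or for general $\mu_1\ne\mu_2$.
\end{remark}

The main step is to prove that \emph{every} asymmetric positive solution is nondegenerate. In view of Theorem \ref{sharp}, the argument has to use the size of $b$. We reduce nondegeneracy to two pointwise inequalities, and prove them for $1<b\le3$, that is, for $0\le\beta<1$.

Several ideas come from earlier work. The derivation of complete monotonicity from positivity in the angular sectors (Lemma \ref{cm}) is due to Chen and Wang \cite{CW}, who treat a quadratic system and also conclude by continuation. The ordering argument uses a Pohozaev function in the spirit of \cite{SW,CLWY}. The duality argument of Section 4 adapts H\"ormander's $L^2$ method \cite{Ho} to an indefinite quadratic form.

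In Section 2 we prove Theorem \ref{other} and the ordering of the components. Section 3 contains the pointwise estimates, and Section 4 treats the linearized system. The proofs of Theorems \ref{main} and \ref{sharp} and of Corollary \ref{pert} are completed in Section 5.

\section{Nonexistence and ordering of positive solutions}

Solutions of \eqref{sys} are smooth and tend to zero at infinity. When $\mu_1=\mu_2=1$,
\begin{equation}\label{pm}
-\Delta(u\pm v)+(1\pm\kappa)(u\pm v)=\big(u^2+v^2\mp(1-\beta)uv\big)(u\pm v).
\end{equation}

\begin{proof}[Proof of Theorem \ref{other}]
(i) The sum $S=u+v$ satisfies $-\Delta S+CS^3\ge0$ for some $C>0$. Since $\Delta|x|^{-N/2}=\frac14N(4-N)|x|^{-N/2-2}$, the function $\varepsilon|x|^{-N/2}$ is a subsolution in $\{|x|>1\}$ for small $\varepsilon>0$. By comparison, $S\ge\varepsilon|x|^{-N/2}$ there. This contradicts $S\in L^2$.

(ii) By \eqref{pm}, comparison and elliptic estimates, $u$, $v$ and their gradients are $O(e^{-a|x|})$ for every $a<\sqrt{1+\kappa}$. Thus $\psi=u-v$ solves $(-\Delta-W)\psi=E\psi$, where $E=\kappa-1$ and $W,\nabla W$ decay exponentially. For such potentials, the theorem of Froese and Herbst \cite{FH} states that $\psi=0$ whenever $e^{a|x|}\psi\in L^2$ for some $a>0$ with $a^2+E>0$. This applies because $(1+\kappa)+E=2\kappa>0$. Hence $u=v$ and $-\Delta u+(1+\kappa)u=(1+\beta)u^3$. This is impossible if $\beta\le-1$. If $\beta>-1$, radial symmetry and uniqueness for the scalar equation finish the proof.
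\end{proof}

From now on $N=2$ and $\gamma:=-\kappa\in(0,1)$. Solutions then decay exponentially with all their derivatives. If $\beta\ge0$, the system is cooperative and fully coupled, and its linear part is positive definite. By the theorem of Busca and Sirakov \cite{BS}, every positive solution is then radial after a translation, with $u',v'<0$ for $r=|x|>0$. We always make this translation.

A dot denotes $r\,d/dr$, and integrals without limits are over $\R^2$. We shall often use the following identity. Let $f>0$ be a radial solution of $-\Delta f+\lambda f=Vf$, with $f$, $f'$ and $Vf^2$ decaying exponentially, and let $\theta=-rf'/f$. Integrating $(f'^2+(V-\lambda)f^2)'=V'f^2-2f'^2/r$ gives
\begin{equation}\label{energy}
\dot\theta=\theta^2+r^2(V-\lambda)=r^2(\pi+Z),
\end{equation}
where
\begin{equation}\label{piZ}
\pi(r)=-\frac1{f(r)^2}\int_r^\infty f^2V'\,dt,\qquad
Z(r)=\frac2{f(r)^2}\int_r^\infty f'^2\,\frac{dt}t>0 .
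\end{equation}

\begin{lemma}\label{order}
Let $\mu_1=\mu_2=1$ and $\beta\ge0$, and let $(u,v)$ be a positive solution. Then $u\equiv v$, or $u>v$ everywhere, or $u<v$ everywhere. If $\beta\ge1$, then $u\equiv v$.
\end{lemma}

\begin{proof}
Put
\[
\alpha=1-\beta,\quad m=uv,\quad \sigma=\log(u/v),\quad \Omega=m\dot\sigma,\quad \Sigma=-\dot m/m .
\]
By \eqref{pm}, $u-v$ decays faster than $u+v$, so $\sigma\to0$ at infinity. Also $\Omega$ vanishes at $0$ and at $\infty$, and
\begin{equation}\label{Om}
\dot\Omega=-2r^2m(\alpha m-\gamma)\sinh\sigma .
\end{equation}
If $\alpha\le0$, then $\sigma$ has no positive maximum and no negative minimum, so $\sigma\equiv0$.

Let $0<\alpha\le1$, and suppose that $\sigma\not\equiv0$ has a zero. By \eqref{pm}, $\sigma(0)\ne0$, and the zeros are simple and finite in number. Let $r_1$ be the last one. We may assume that $\sigma<0$ on $(r_1,\infty)$. Let $(r_0,r_2)$, with $0\le r_0<r_1<r_2<\infty$, be the maximal interval around $r_1$ on which $\Omega<0$. Write $\sigma(r_2)=-A$.

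Since $\dot\Omega(r_2)\ge0$, we have $\alpha m(r_2)\ge\gamma$. On $(r_2,\infty)$, $\dot\Omega$ has the sign of the decreasing function $\alpha m-\gamma$, and $\Omega$ vanishes at both ends. Hence $\Omega\ge0$ there, and $\sigma\ge-A$ on $(r_1,\infty)$.

\emph{Step 1: a lower bound for $\dot\Sigma$.} Apply \eqref{energy} to $u$, with $V=u^2+\beta v^2+\gamma v/u$, and likewise to $v$. The terms containing $\beta$ are nonnegative, so adding the two identities gives
\begin{equation}\label{Sig}
r^{-2}\dot\Sigma>m\cosh\sigma+2\gamma j\sinh\sigma,
\end{equation}
where
\[
j(r)=-\frac1{m(r)}\int_r^\infty m\sigma'\,dt=\frac1{m(r)}\int_r^\infty\big(\sigma(r)-\sigma(t)\big)|m'(t)|\,dt .
\]
On $(r_0,r_1)$ we have $j\ge0$ and $\sigma>0$. Now let $r\in(r_1,r_2)$ and $\ell=\sigma(r)+A$. As $me^{-\sigma}=v^2$ is decreasing, $\sigma(r)-\sigma(t)\le\log(m(r)/m(t))$ for $t>r$. Therefore
\begin{equation}\label{jm}
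j(r)\le\int_0^1\min\{\ell,-\log\xi\}\,d\xi=1-e^{-\ell},\qquad m(r)\ge m(r_2)e^\ell\ge\gamma e^\ell .
\end{equation}
Define $k(\sigma)=0$ for $\sigma\ge0$, and $k(\sigma)=\int_0^\sigma e^{-z}(1-e^{-A-z})\,dz$ for $-A\le\sigma\le0$. Then
\[
2\sinh\sigma\le k(\sigma)\le0\ \ \text{on }[-A,0],\qquad k(-A)=1-\cosh A .
\]
By \eqref{Sig} and \eqref{jm},
\begin{equation}\label{Sig2}
r^{-2}\dot\Sigma>m\cosh\sigma-\gamma k'(\sigma)>0\quad\text{on }(r_0,r_2)\setminus\{r_1\}.
\end{equation}
For $\sigma<0$, the first inequality uses $2|\sinh\sigma|\le e^{-\sigma}$. The second uses $\cosh\sigma\ge\frac12e^{-\sigma}$ and $\frac12e^\ell>1-e^{-\ell}$.

\emph{Step 2: a Pohozaev function.} Let
\[
J=(1-\Sigma)\Omega+r^2m\big(\alpha m\sinh\sigma-\gamma k(\sigma)\big).
\]
Using \eqref{Om}, we find
\[
\dot J=-\Omega\big[\dot\Sigma-r^2(\alpha m\cosh\sigma-\gamma k')\big]+\gamma r^2m\big[(1-\Sigma)(2\sinh\sigma-k)-k\big].
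\]
By \eqref{Sig2}, the first term is positive and $\Sigma$ is increasing on $(r_0,r_2)$.

If $\Sigma(r_1)\le1$, then $\dot J>0$ on $(r_0,r_1)$. This contradicts $J(r_0)\ge0\ge J(r_1)$. If $\Sigma(r_1)>1$, then $J(r_1)>0$ and $\dot J>0$ on $(r_1,r_2)$. This contradicts
\[
J(r_2)\le\gamma r_2^2m(r_2)(-\sinh A+\cosh A-1)<0.\qedhere
\]
\end{proof}

The next lemma applies to \eqref{sys} with $\beta\ge0$, and also to system \eqref{pq} below.

\begin{lemma}\label{cm}
Let $F=(F_1,F_2)$ be the gradient of a polynomial with nonnegative coefficients. Let $U$ be a positive radial solution of $-\Delta U_i+\lambda_iU_i=F_i(U)$ in $\R^2$, decaying exponentially with its derivatives. Assume that $U_i'<0$ for $r>0$ and that $\partial_2F_1(U)>0$. Let $L$ be the linearized operator at $U$.
\begin{enumerate}[(i)]
\item $L+r^{-2}\ge0$ on radial $\chi\in\h$ with $\chi/r\in L^2$, and its kernel is spanned by $U'$.
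\item The functions $-U_i'/(rU_i)$ are nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(L+r^{-2})U'=0$. For $\chi_i=U_i'\xi_i$ with compact support in $\R^2\setminus\{0\}$, it follows that
\[
\int\chi\cdot(L+r^{-2})\chi=\sum_i\int U_i'^2\xi_i'^2+\int\partial_2F_1(U)U_1'U_2'(\xi_1-\xi_2)^2 .
\]
Part (i) follows by density and Fatou's lemma.

For (ii), let $D=-r^{-1}d/dr$ and $\chi^n=r^nD^nU$. Differentiating the system gives
\[
(L+n^2r^{-2})\chi^n=r^nR_n,
\]
where $R_n$ is a polynomial with nonnegative coefficients in the components of $U,\dots,D^{n-1}U$. Let $n\ge2$, and suppose that these are nonnegative. Test with the componentwise negative part $\chi$ of $\chi^n$. Since $\partial_2F_1\ge0$, we obtain $\int\chi\cdot(L+n^2r^{-2})\chi\le0$, so $\chi=0$ by (i). By induction, each $U_i$ is completely monotone in $r^2$. By Bernstein's theorem it is the Laplace transform of a positive measure. Hence it is log-convex in $r^2$, which is (ii).
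\end{proof}

\section{A priori estimates for asymmetric solutions}

Let $\mu_1=\mu_2=1$ and $\beta>-1$. Set $\delta=(1-\kappa)/(1+\kappa)>1$, and define $p,q$ by
\[
(u+v,\,u-v)(x)=2\sqrt{\frac{1+\kappa}{1+\beta}}\;(p,q)(\sqrt{1+\kappa}\,x).
\]
Then \eqref{pm} becomes
\begin{equation}\label{pq}
-\Delta p+p=(p^2+bq^2)p,\qquad-\Delta q+\delta q=(bp^2+q^2)q .
\end{equation}
The synchronized solution corresponds to $(\omega,0)$, and $\kappa=\kappa_1(\beta)$ corresponds to $\delta=\Lambda(b)$.

Throughout this section and the next, $0\le\beta<1$ and $u>v>0$. Thus $1<b\le3$ and $p>q>0$. Put
\[
\rho=(p^2,q^2),\qquad B=\begin{pmatrix}1&b\\ b&1\end{pmatrix},\qquad V=B\rho,\qquad G=\rho\cdot B\rho,\qquad(\lambda_1,\lambda_2)=(1,\delta).
\]
Let $\theta_i,\pi_i,Z_i$ be the quantities in \eqref{energy} for $p$ ($i=1$) and for $q$ ($i=2$). Let
\[
h_i=\theta_i/r^2,\qquad s=\theta_2/\theta_1,\qquad T=\rho_2/\rho_1\in(0,1).
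\]
Since $V_i\to0$ at infinity, $\theta_i/r\to\sqrt{\lambda_i}$ and $s\to\sqrt\delta$.

\begin{lemma}\label{basic}
We have $s\ge1$ and $s^2T\le1$. The functions $h_i$ are positive and nonincreasing on $[0,\infty)$. Moreover $\pi_i>0$, $Z_i\le h_i$, and $0<\dot\theta_i\le2\theta_i$ for $r>0$.
\end{lemma}

\begin{proof}
The function $pq(\theta_2-\theta_1)$ vanishes at $0$ and at $\infty$, and its derivative is
\[
rpq\big[(b-1)(p^2-q^2)-(\delta-1)\big].
\]
The bracket is strictly decreasing, because $uv$ is. Hence $\theta_2>\theta_1>0$ for $r>0$. In particular $V_i'<0$ and $\pi_i>0$. Next, $v'<0$ gives $|q'|<|p'|$, that is, $s^2T<1$. By Lemma \ref{cm}, $h_i$ is nonincreasing, which means that $\dot\theta_i\le2\theta_i$. The remaining claims follow from \eqref{energy} and from \eqref{piZ}, written as
\begin{equation}\label{Zavg}
Z_i(r)=\frac1{\rho_i(r)}\int_r^\infty h_i|\rho_i'|\,dt.\qedhere
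\end{equation}
\end{proof}

For fixed $r$, the variable $\xi=(\rho_1\rho_2)(t)/(\rho_1\rho_2)(r)$ decreases from $1$ to $0$ as $t$ runs over $[r,\infty)$. Define
\[
y(r)=\int_0^1\frac{s(t)-1}{s(t)+1}\,d\xi\in(0,1).
\]
Since $\rho_1|\rho_2'|=\frac s{1+s}|(\rho_1\rho_2)'|$, formula \eqref{piZ} gives
\begin{equation}\label{pis}
2\pi_1=V_1+by\rho_2,\qquad 2\pi_2=V_2-by\rho_1 .
\end{equation}
Consequently $-\dot V_i=2K_i\theta_i\pi_i$, where
\begin{equation}\label{Ks}
K_1=\frac{2(1+bsT)}{1+b(1+y)T},\qquad K_2=\frac{2(b/s+T)}{b(1-y)+T}.
\end{equation}

We need a lower bound for $Z_i/h_i$ and an upper bound for $y$. Let
\[
\nu_i=\sup_{r>0}\frac{2\theta_i-\dot\theta_i}{\theta_i^2}\ge0 .
\]
This is finite, because $h_i$ is smooth and even near $0$, $h_i(0)>0$, and $\theta_i$ is increasing. By definition, $\dot h_i/h_i\ge-\nu_i\theta_i$. Together with \eqref{Zavg}, this yields
\begin{equation}\label{hZ}
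\frac{h_i(t)}{h_i(r)}\ge\Big(\frac{\rho_i(t)}{\rho_i(r)}\Big)^{\nu_i/2}\quad(t\ge r),\qquad Z_i\ge\frac{2}{2+\nu_i}\,h_i .
\end{equation}

\begin{lemma}\label{nu}
If $K_i\le3$ everywhere, then $\nu_i<17/10$. If $K_i\le20/7$ everywhere, then $\nu_i<14/9$. In particular, $\nu_1<17/10$ and $Z_1>h_1/2$.
\end{lemma}

\begin{proof}
We omit the index $i$. The function $\Phi(\nu)=\frac{(2\nu+1)(\nu+2)}{2(\nu+1)}$ is increasing, with $\Phi(17/10)>3$ and $\Phi(14/9)=592/207>20/7$. So it suffices to rule out that $\nu>0$ and $M:=\sup K<\Phi(\nu)$.

Let $I=\nu\theta^2-2\theta+\dot\theta$. By \eqref{energy},
\[
\ddot\theta=(2\theta+2)\dot\theta-2\theta^2+r^2\dot V,\qquad r^2\dot V\ge-2M\theta(\dot\theta-r^2Z).
\]
Hence
\[
\dot I\ge2\theta\big[(\nu+1-M)\dot\theta+Mr^2Z-\theta\big].
\]
If $M\le\nu+1$, then $\dot\theta\ge r^2Z$ and \eqref{hZ} show that the bracket is at least $\nu\theta/(\nu+2)$. If $M>\nu+1$, then $\dot\theta\le2\theta$ and \eqref{hZ} show that it is at least $\frac{2(\nu+1)}{\nu+2}(\Phi(\nu)-M)\theta$. In both cases $\dot I\ge4c\theta^2\ge2c\theta\dot\theta$ for some $c>0$. Thus $I\ge c\theta^2$, contrary to the definition of $\nu$.

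Finally, $bT\le3/s^2$ and $3(2s-3)\le s^2$ give $bT(2s-3)\le1$. This implies $K_1\le3$.
\end{proof}

\begin{lemma}\label{slem}
We have $s\le\sqrt\delta$.
\end{lemma}

\begin{proof}
Otherwise $s=h_2/h_1$ attains a maximum $S>\sqrt\delta$ at some $r_0\ge0$. Put $W=h_2-Sh_1\le0$ and $X_i=rh_i$. By \eqref{energy},
\begin{gather}
X_1^2=1+\pi_1+Z_1-V_1,\qquad X_1'=\pi_1+Z_1-h_1,\notag\\
rW'+2W=X_2^2-SX_1^2+V_2-SV_1-\delta+S.\label{Weq}
\end{gather}
At $r_0$ we have $W=W'=0$, so $X_2=SX_1$ and $X_2'=SX_1'$. Thus \eqref{Weq} gives
\[
\delta-S^2=S(S-1)(\pi_1+Z_1-V_1)+(b-S)\rho_1-(bS-1)\rho_2 .
\]
Also $W''+3W'/r\le0$ at $r_0$, as a limit if $r_0=0$. Differentiating \eqref{Weq} and dividing by $2rh_1$, we get
\[
S(S-1)(\pi_1+Z_1-h_1)\le(b-S)\rho_1-S(bS-1)\rho_2 .
\]
These two relations, \eqref{pis} and Lemma \ref{nu} imply
\[
\delta-S^2\ge S(S-1)\big[(2\pi_1-V_1)+(2Z_1-h_1)\big]+(S-1)(bS-1)\rho_2>0,
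\]
a contradiction.
\end{proof}

\begin{lemma}\label{dlem}
We have $\delta<b^2$.
\end{lemma}

\begin{proof}
Write $\abr f=\int f\rho_2$ and $X=-p'/p$, so that $T'=-2(s-1)XT$. Test the second equation of \eqref{pq} with $q$ and $qT$, and the first with $pT$ and $pT^2$. This gives
\begin{align}
\abr{V_2-\delta}&=\abr{s^2X^2},\label{i1}\\
\abr{T(V_2-\delta)}&=\abr{T(3s^2-2s)X^2},\\
\abr{V_1-1}&=\abr{(2s-1)X^2},\\
\abr{T(V_1-1)}&=\abr{T(4s-3)X^2}.
\end{align}
By \eqref{energy} and \eqref{piZ}, $\operatorname{div}(x\rho_iZ_i)=2\rho_i(V_i-\pi_i-\lambda_i)$. Sum over $i$, multiply by $T$ and integrate. Since $2\rho\cdot\pi=G$ and $Z_i\le h_i$, we obtain
\begin{equation}\label{i5}
\abr{V_1-2+T(V_2-2\delta)}\le\abr{2(s-1)(1+sT)X^2}.
\end{equation}
Let $c=5/6$. Add \eqref{i1}--\eqref{i5}, in this order, with the coefficients
\[
1,\qquad(b-1)(2b+c),\qquad b(b-2),\qquad-cb^2(b-1),\qquad-b(b-1).
\]
The result is
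\begin{equation}\label{comb}
(b^2-\delta)\abr{1+c(b-1)T}+(b-1)\abr{\rho_2R}\ge\big\langle\big((s-b)^2+(b-1)T\Gamma\big)X^2\big\rangle,
\end{equation}
where
\begin{align*}
R&=(1-c)b(b-1)-1+(b+c-cb^3)T,\\
\Gamma&=2b(2s^2-s)+c\big(3s^2-2s-b^2(4s-3)\big).
\end{align*}
The expression $R$ is affine in $T$. It is nonpositive at $T=0$, as $b\le3$, and it equals $(b^2-1)(1-c-cb)<0$ at $T=1$. Hence $R<0$.

It remains to show that the right side of \eqref{comb} is nonnegative. If $s\ge b$, then $\Gamma\ge2b(2s^2-s)-bs(4s-3)>0$. Let $1\le s\le b\le3$. Since $(b-1)T\le2/s^2$, it suffices to prove that $s^2(b-s)^2+2\Gamma\ge0$. This expression is concave in $b$, because $s^2<\frac53(4s-3)$ on $[1,3]$. It is positive at $b=s$, and at $b=3$ it equals
\[
s^2(3-s)^2+\Big(29s^2-\frac{226}3s+45\Big).
\]
The quadratic in parentheses is greater than $-4$ everywhere and is positive for $s\ge2$. On $[1,2]$ we have $s^2(3-s)^2\ge4$. This proves the lemma.
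\end{proof}

We can now prove the two inequalities needed in the next section.

\begin{lemma}\label{key}
We have $\dfrac{b^2y^2}{b^2-1}\le\dfrac9{32}$, and $Z_i>\dfrac9{16}h_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
By Lemmas \ref{slem} and \ref{dlem}, $1\le s<b\le3$. So $y\le\frac{b-1}{b+1}$, and
\[
\frac{b^2y^2}{b^2-1}\le\Big(\frac b{b+1}\Big)^2\frac{b-1}{b+1}\le\frac9{32}.
\]
By \eqref{hZ} and Lemma \ref{nu}, the second claim follows once $K_1,K_2\le20/7$. Fix $r$. Since $1\le s\le3$, for $t\ge r$ we have
\[
\rho_1(t)/\rho_1(r)\ge\xi^{1/2},\qquad\rho_2(t)/\rho_2(r)\ge\xi^{3/4}.
\]
The monotonicity of $h_1+h_2$ and \eqref{hZ} give
\[
1-y(r)=\int_0^1\frac{2h_1(t)}{h_1(t)+h_2(t)}\,d\xi\ge\frac2{1+s(r)}\int_0^1\xi^{\nu_1/4}d\xi\ge\frac1{s(r)(1+\nu_1/4)} .
\]
Hence $K_2\le2+\nu_1/2<57/20<20/7$, and so $\nu_2<14/9$.

It follows that $s(t)\ge s(r)h_2(t)/h_2(r)\ge s(r)\xi^{7/12}$. The function $\frac{s-1}{s+1}=\tanh(\frac12\log s)$ is increasing and $\frac12$-Lipschitz in $\log s$. Therefore
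\begin{equation}\label{ylow}
y\ge\frac{s-1}{s+1}-\frac7{24}.
\end{equation}
By \eqref{Ks}, $K_1\le20/7$ is equivalent to $bT(7s-10-10y)\le3$. As $bT\le3/s^2$, it suffices that $10y\ge(s-2)(5-s)$. This is clear for $s\le2$. For $s=2+z$ with $z>0$, it follows from \eqref{ylow}, because
\[
120(s+1)\Big[\frac{s-1}{s+1}-\frac7{24}-\frac{(s-2)(5-s)}{10}\Big]=12z^3-23z+15>0 .
\]
The last inequality holds since $12z^3+\frac{15}2+\frac{15}2\ge3\sqrt[3]{675}\,z>23z$.
\end{proof}

\section{Linearized system and nondegeneracy}

For radial $(\phi,\psi)$, put $a=(\phi/p,\psi/q)$ and $z=(\rho_1a_1,\rho_2a_2)$. Let $\mathcal A$ be the space of radial $C^1$ pairs in $\h_r$ for which $a$ is bounded. On $\mathcal A$, the quadratic form of the linearization of \eqref{pq} is
\begin{equation}\label{Q}
Q(\phi,\psi)=\int(\rho_1a_1'^2+\rho_2a_2'^2)-2\int z\cdot Bz .
\end{equation}

\begin{lemma}\label{hyper}
There is a linear functional on $\mathcal A$ such that $Q(\phi,\psi)>0$ for every nonzero $(\phi,\psi)$ in its kernel.
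\end{lemma}

\begin{proof}
\emph{Step 1: an indefinite scalar product.} For $f,g\in\R^2$ let $[f,g]=f\cdot B^{-1}g$. Since $b>1$, this form has signature $(1,1)$. By \eqref{pis}, $2\pi=V+by\,n$ with $n=(\rho_2,-\rho_1)$. We have $[V,V]=G$, $[V,n]=0$ and $[n,n]=-G/(b^2-1)$. So Lemma \ref{key} gives
\begin{equation}\label{pipi}
[\pi,\pi]=\frac G4\Big(1-\frac{b^2y^2}{b^2-1}\Big)\ge\frac{23}{32}\cdot\frac G4>0 .
\end{equation}
Thus, at each point, $[\cdot,\cdot]$ is negative definite on $\{f:[\pi,f]=0\}$.

Put $P_i=\rho_i\pi_i$. Then $P_i>0$, $P_1+P_2=G/2$ and $\dot P_i=\rho_i\dot V_i$. Since $\dot V=B\dot\rho$ and $\dot\rho_i=-2\theta_i\rho_i$,
\begin{equation}\label{prod}
[\pi,\dot V]=-2P\cdot\theta,\qquad[\dot V,\dot V]=-2\dot P\cdot\theta .
\end{equation}

\emph{Step 2: duality.} Let $\eta$ be a radial function such that $\eta$ and $\zeta=\dot\eta+2\eta$ are bounded. Put $g=\zeta\pi+\eta\dot V$, so that $\operatorname{div}(x\eta P_i)=\rho_ig_i$. Expand $\rho_i(a_i'+r\eta\pi_i)^2\ge0$ and integrate by parts. Here and below, the boundary terms vanish by exponential decay. We obtain
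\begin{align}
Q(\phi,\psi)&\ge\int\big(2g\cdot z-2z\cdot Bz-r^2\eta^2P\cdot\pi\big)\notag\\
&=Q^*(\eta)-\frac12\int[g-2Bz,\,g-2Bz],\label{dual}
\end{align}
where $Q^*(\eta)=\int\big(\frac12[g,g]-r^2\eta^2P\cdot\pi\big)$.

\emph{Step 3: positivity of $Q^*$.} By \eqref{prod},
\[
\tfrac12[g,g]=\tfrac12\zeta^2[\pi,\pi]-2\zeta\eta\,P\cdot\theta-\eta^2\dot P\cdot\theta .
\]
Use $-2\int\eta\dot\eta\,f=\int\eta^2(2f+\dot f)$ with $f=P\cdot\theta$, and then \eqref{energy}. This gives
\[
Q^*(\eta)=\frac12\int\zeta^2[\pi,\pi]+\int\eta^2\big(r^2P\cdot Z-2P\cdot\theta\big).
\]
The same formula with $f=G$ gives $\int G\zeta^2=\int(G\dot\eta^2-2\dot G\eta^2)$. Moreover, by \eqref{pis},
\[
-\tfrac14\dot G=\sum_i\rho_iV_i\theta_i=2P\cdot\theta+by\rho_1\rho_2(\theta_2-\theta_1)\ge2P\cdot\theta .
\]
Hence \eqref{pipi} yields $\frac12\int\zeta^2[\pi,\pi]\ge\frac{23}{16}\int\eta^2P\cdot\theta$, and therefore
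\begin{equation}\label{Qstar}
Q^*(\eta)\ge\int r^2\eta^2\sum_iP_i\Big(Z_i-\frac9{16}h_i\Big).
\end{equation}
By Lemma \ref{key}, this is positive unless $\eta\equiv0$.

\emph{Step 4: choice of $\eta$.} We require that $[\pi,g-2Bz]=0$. By \eqref{prod}, this is the following equation for $w=r^2\eta$:
\[
w'=Aw+rH,\qquad A=\frac{2P\cdot\theta}{r[\pi,\pi]},\qquad H=\frac{2P\cdot a}{[\pi,\pi]} .
\]
By \eqref{pipi}, $A$ and $H$ are bounded and continuous, and $A$ is bounded below by a positive constant on $[1,\infty)$. Take the solution
\[
w(r)=-\int_r^\infty tH(t)\exp\Big(-\int_r^tA\Big)\,dt=O(1+r).
\]
The required functional is $(\phi,\psi)\mapsto w(0)$. If it vanishes, then $w=O(r^2)$ at the origin, so $\eta$ and $\zeta=w'/r$ are bounded. By Steps 1 and 3, both terms in \eqref{dual} are then nonnegative. If $Q(\phi,\psi)\le0$, both must vanish. This gives $\eta=0$ and $2Bz=g=0$, so $(\phi,\psi)=0$.
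\end{proof}

\begin{lemma}\label{nondeg}
Every solution with $u>v>0$ is nondegenerate and has Morse index one.
\end{lemma}

\begin{proof}
By Lemma \ref{cm}(i), the linearized operator is nonnegative on the nonradial Fourier modes, and its kernel there is spanned by the two partial derivatives. On radial functions, $Q(p,q)=-2\int G<0$. By Lemma \ref{hyper} and the density of $\mathcal A$ in $\h_r$, the Morse index is one.

Suppose that $(\phi,\psi)\neq0$ is a radial element of the kernel. It is smooth and bounded, so $z$ decays exponentially. The linearized system reads $-\operatorname{div}(\rho_i\nabla a_i)=2\rho_i(Bz)_i$. Integrating from infinity and using that $\rho_i$ decreases, we get
\[
|a_i'(r)|\le\frac2r\int_r^\infty|Bz|\,t\,dt .
\]
Hence $a$ is bounded and $(\phi,\psi)\in\mathcal A$. But then $Q\le0$ on the two-dimensional subspace of $\mathcal A$ spanned by $(p,q)$ and $(\phi,\psi)$. This contradicts Lemma \ref{hyper}.
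\end{proof}

\section{Global bifurcations}

We first record two properties of the set of positive solutions.

\begin{lemma}\label{compact}
\begin{enumerate}[(i)]
\item Let $\beta\in\R$ and $-1<\kappa<0$. Any solution of \eqref{sys} which is close in $\h_r$ to a positive solution, with nearby parameters, is positive.
\item Fix $\beta\ge0$. Let $U_n$ be positive radial solutions with parameters $\kappa^n\in(-1,0)$ and $\mu_1^n,\mu_2^n\to1$. If $\kappa^n\to\kappa\in(-1,0]$, then a subsequence of $U_n$ converges in $\h_r$ to a nonzero nonnegative solution. The limit is positive if $\kappa<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A solution lies in the kernel of
\[
-\Delta+\begin{pmatrix}1-\mu_1u^2-\beta v^2&\kappa\\ \kappa&1-\mu_2v^2-\beta u^2\end{pmatrix},
\]
whose essential spectrum is $[1+\kappa,\infty)$. Since $\kappa<0$, the Perron--Frobenius theorem applies. A nonzero solution is positive, up to a common sign, exactly when $0$ is the lowest eigenvalue, and this eigenvalue is then simple. The spectral gap above it persists under small perturbations, which proves (i).

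(ii) Let $U=U_n$. Let $\eta$ be a radial cutoff equal to $1$ on $\{R\le r\le2R\}$, supported in $\{R/2\le r\le3R\}$, with $|\eta'|\le C/R$. Lemma \ref{cm}(i), applied to $\eta^2U$, gives
\[
\int|U|^4\eta^4\le CR^{-2}\int|U|^2\eta^2 .
\]
Hence $\int|U|^4\eta^4\le CR^{-2}$, and $|U(r)|\le C/r$ by monotonicity.

If $M_n=|U_n(0)|\to\infty$, then a subsequence of $M_n^{-1}U_n(x/M_n)$ converges to a nonzero nonnegative solution of $-\Delta u=u^3+\beta uv^2$, $-\Delta v=v^3+\beta u^2v$. This is impossible, since nonnegative superharmonic functions in $\R^2$ are constant. So $U_n$ is uniformly bounded. By comparison it decays exponentially, uniformly in $n$, and compactness follows.

The sum of the two equations at the origin gives $|U_n(0)|^2\ge c(1+\kappa^n)$, so the limit is nonzero. If $\kappa<0$, it is positive by the strong maximum principle.
\end{proof}

Now let $\mu_1=\mu_2=1$ and $b>1$. The linearization of \eqref{pq} at $(\omega,0)$ is
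\begin{equation}\label{diag}
\operatorname{diag}\big(L_+,\,-\Delta+\delta-b\omega^2\big).
\end{equation}
At $\delta=\Lambda(b)$ its radial kernel is spanned by $(0,\varphi)$, where $\varphi>0$ and $\int\varphi^2=1$. The $\delta$-derivative of \eqref{diag} maps $(0,\varphi)$ to itself, and this vector is not in the range. So the Crandall--Rabinowitz theorem \cite{CR} applies. Near $(\Lambda(b),\omega,0)$, the radial solutions other than $(\omega,0)$ form a single analytic curve
\begin{equation}\label{curve}
(\delta(\varepsilon),p_\varepsilon,q_\varepsilon),\qquad\int q_\varepsilon\varphi=\varepsilon\ne0 .
\end{equation}
By symmetry, $\delta(\varepsilon)$ and $p_\varepsilon$ are even in $\varepsilon$, and $q_\varepsilon$ is odd. By Lemma \ref{compact}(i), the corresponding pairs $(u,v)$ are positive for small $\varepsilon$.

\begin{proof}[Proof of Theorem \ref{main}]
Positive solutions with $u\equiv v$ are synchronized. So Lemma \ref{order} settles the case $\beta\ge1$. For $0\le\beta<1$, it leaves us to find the number $n(\kappa)$ of radial solutions with $u>v>0$. Write $\kappa_1=\kappa_1(\beta)$.

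By Lemma \ref{nondeg} and the implicit function theorem, each such solution continues uniquely and analytically in $\h_r$ to nearby $\kappa$. By Lemmas \ref{compact}(i) and \ref{order}, the continuation satisfies $u>v>0$.

Conversely, take a sequence of such solutions whose parameters tend to $\kappa\in(-1,0)$. By Lemmas \ref{compact}(ii) and \ref{order}, a subsequence converges to a solution which either satisfies $u>v>0$ or is synchronized. Along the sequence, $-\delta$ is the lowest eigenvalue of $-\Delta-bp^2-q^2$, because $q>0$. So a synchronized limit forces $\delta=\Lambda(b)$, that is, $\kappa=\kappa_1$. It follows that $n$ is finite and constant on each of the intervals $(-1,\kappa_1)$ and $(\kappa_1,0)$.

By Lemma \ref{dlem}, $n(\kappa)=0$ for $\kappa$ near $-1$. Hence $n=0$ on $(-1,\kappa_1)$. Also $n(\kappa_1)=0$, since a solution at $\kappa_1$ would continue to smaller $\kappa$.

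As $\kappa\to\kappa_1^+$, all solutions with $u>v>0$ therefore tend to the synchronized one. So they lie on the half $\varepsilon>0$ of the curve \eqref{curve}. Every point of this half satisfies $u>v>0$, and hence has $\kappa>\kappa_1$. Moreover $\delta'(\varepsilon)\ne0$ there, since otherwise $\partial_\varepsilon(p_\varepsilon,q_\varepsilon)\neq0$ would be a radial kernel element, contrary to Lemma \ref{nondeg}. Thus $n=1$ just to the right of $\kappa_1$, and hence on all of $(\kappa_1,0)$. This proves (i), (ii), the analyticity, and the first limit in (b).

As $\kappa\to0^-$, any limit point $(u,v)$ is a nonzero solution for $\kappa=0$ with $u\ge v\ge0$. If $v>0$, then testing the two equations with $v$ and $u$ gives $(1-\beta)\int uv(u^2-v^2)=0$, so $u=v$. As above, this forces $\Lambda(b)=1$, which is false. Hence $(u,v)=(\omega,0)$, and (b) is proved.

Finally, a positive ground state exists by \cite{ACR} for $\beta=0$ and by \cite[Theorem 1.1]{TZ} for $\beta>0$. It minimizes the energy on the Nehari manifold, so it has Morse index one. For $\kappa>\kappa_1$, both entries of \eqref{diag} have a negative eigenvalue, so the ground state is not synchronized. Together with Lemma \ref{nondeg}, this proves (a).
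\end{proof}

\begin{proof}[Proof of Corollary \ref{pert}]
Since $b\le3$ and $\delta>1$, the second entry of \eqref{diag} is bounded below by $L_+$. So only its lowest radial eigenvalue can vanish, and this happens only if $\beta<1$ and $\kappa=\kappa_1(\beta)$. Under the assumptions of the corollary, every positive solution with $\mu_1=\mu_2=1$ therefore has trivial radial kernel. The implicit function theorem and Lemma \ref{compact} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $f=\omega\varphi^2$. Along \eqref{curve} we have $q_\varepsilon=\varepsilon\varphi+O(\varepsilon^3)$ and $p_\varepsilon=\omega+\varepsilon^2bL_+^{-1}f+O(\varepsilon^4)$. Testing the second equation of \eqref{pq} with $\varphi$ gives
\[
\delta(\varepsilon)=\Lambda(b)+\varepsilon^2\Big(\int\varphi^4+2b^2\int fL_+^{-1}f\Big)+O(\varepsilon^4).
\]
Now $\delta>\Lambda(b)$ means $\kappa<\kappa_1(\beta)$, and $b\to\infty$ as $\beta\to-1^+$. So it suffices to show that $\int fL_+^{-1}f>0$ for large $b$.

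We have $\Lambda(b)/b\to\omega(0)^2$ and $\Lambda(b)\le b\int\omega^2\varphi^2$. Since $\omega$ has a strict maximum at the origin, $\varphi^2$ converges weakly to the Dirac mass there. As $L_+\omega=-2\omega^3$, the operator $L_+$ is positive definite on radial $\chi$ with $\int\omega^3\chi=0$. For every such $\chi$,
\[
\int fL_+^{-1}f\ge2\int f\chi-\int\chi L_+\chi-\frac{(\int f\omega)^2}{2\int\omega^4}.
\]
For fixed $\chi\in C_c^\infty$, the limit of the right side is at least $2\omega(0)\chi(0)-\|\chi\|_{H^1}^2-C$. Points have zero capacity in $\R^2$, so we can choose an admissible $\chi$ with $\|\chi\|_{H^1}\le1$ and $\chi(0)$ arbitrarily large. This completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} N. Akhmediev, A. Ankiewicz, Novel soliton states and bifurcation phenomena in nonlinear fiber couplers, Phys. Rev. Lett. 70 (1993), 2395--2398.
\bibitem{ACR} A. Ambrosetti, G. Cerami, D. Ruiz, Solitons of linearly coupled systems of semilinear non-autonomous equations on $\R^n$, J. Funct. Anal. 254 (2008), 2816--2845.
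\bibitem{BS} J. Busca, B. Sirakov, Symmetry results for semilinear elliptic systems in the whole space, J. Differential Equations 163 (2000), 41--56.
\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei, W. Yang, On Sirakov's equal-frequency uniqueness conjecture, arXiv:2607.28279.
\bibitem{CW} R. Chen, J. Wang, Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system, arXiv:2612.05010.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.
\bibitem{FH} R. Froese, I. Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators, Comm. Math. Phys. 87 (1982), 429--447.
\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math. 113 (1965), 89--152.
\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.
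\bibitem{PTWZ} K. Perera, C. Tintarev, J. Wang, Z. Zhang, Ground and bound state solutions for a Schr\"odinger system with linear and nonlinear couplings in $\R^N$, arXiv:1604.08298.
\bibitem{SW} N. Shioji, K. Watanabe, A generalized Poho\v zaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$, J. Differential Equations 255 (2013), 4448--4475.
\bibitem{Si} B. Sirakov, Least energy solitary waves for a system of nonlinear Schr\"odinger equations in $\R^n$, Comm. Math. Phys. 271 (2007), 199--221.
\bibitem{TZ} R. Tian, Z. Zhang, Existence and bifurcation of solutions for a double coupled system of Schr\"odinger equations, Sci. China Math. 58 (2015), 1607--1620; arXiv:1504.06923.
\bibitem{WY} J. Wei, W. Yao, Uniqueness of positive solutions to some coupled nonlinear Schr\"odinger equations, Commun. Pure Appl. Anal. 11 (2012), 1003--1011.
\end{thebibliography}

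\end{document}
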